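\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{An unbiased block Monte Carlo method for open quantum lattices with subpolynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Monte Carlo method for the dynamics and the steady state of open spin lattices in any dimension, whose walkers are space-time histories of blocks of spins. Under a mixing condition on boxes of a single size, we prove that it estimates local observables without bias and reaches an accuracy $\varepsilon$ at an expected cost $O(\varepsilon^{-\alpha})$ for every $\alpha>0$, uniformly in the lattice size and in time. The condition does not require strong dissipation. We verify it for the driven-dissipative XYZ model with weak anisotropy and arbitrarily strong exchange, and for every nearest-neighbor Hamiltonian with arbitrarily weak depolarizing noise.
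\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Lattices of atoms, ions and superconducting circuits exchange energy with their surroundings, and relax to a nonequilibrium steady state that is in general not a Gibbs state. A standard example is the XYZ Heisenberg lattice with spin relaxation~\cite{lee}. Tensor networks, variational methods and linked cluster expansions have been applied to such models~\cite{weimer,biella}, usually without an a priori bound on the error. Nagy and Savona~\cite{nagy} adapted the signed walkers of Full Configuration Interaction Quantum Monte Carlo~\cite{booth} to this problem. They tested their driven-dissipative quantum Monte Carlo (DDQMC) method on XYZ lattices of up to $4\times4$ sites, and removed its initiator bias by extrapolation.

Several algorithms with proven cost have appeared since [Table~\ref{tab:comp}]. Signed Markov chains in continuous time~\cite{loio,slezak} are unbiased, and reach an accuracy $\varepsilon$ with $O(\varepsilon^{-2})$ samples when the noise rate $\gamma$ exceeds a threshold proportional to the coupling $J$. Pauli propagation has been analyzed in the Hilbert-Schmidt norm~\cite{facelli,angrisani}, which controls the error on average over initial states. In that sense Ref.~\cite{angrisani} reaches a cost $\varepsilon^{-O(1+J/\gamma)}$ for arbitrarily weak Pauli noise, but it does not cover spin relaxation. For the steady state of a rapidly mixing model in $d$ dimensions, the bound of Ref.~\cite{smid} is $\exp[O(\ln^d(1/\varepsilon))]$. The work closest in technique to the present one is that of Nelson \textit{et al.}~\cite{nelson1,nelson2} on noisy local circuits beyond a critical depth. Ref.~\cite{nelson2} combines a polymer expansion with subexponential tensor contraction, and obtains a polynomial cost whose degree grows as the noise weakens.

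\begin{table*}[t]
\begin{tabular}{|l||l|l|l|}
\hline
 & Regime & Guarantee & Dependence on $\varepsilon$\\ \hline\hline
Slezak \textit{et al.}~\cite{slezak} & unital noise above a threshold & given initial state, unbiased & $\varepsilon^{-2}$ samples\\ \hline
Angrisani \textit{et al.}~\cite{angrisani} & Pauli noise of any strength & average over initial states & $\varepsilon^{-O(1+J/\gamma)}$\\ \hline
\v{S}m\'id \textit{et al.}~\cite{smid} & rapid mixing & steady state & $\exp[O(\ln^d(1/\varepsilon))]$\\ \hline
This work & condition \eqref{crit} & any product state, $0\le t\le\infty$, unbiased & $\varepsilon^{-\alpha}$ for every $\alpha>0$\\ \hline
\end{tabular}
\caption{\label{tab:comp}Proven costs for local observables of open spin systems. The first two results also apply to interaction graphs that are not lattices.}
\end{table*}

Here we introduce a block version of DDQMC and prove that it is unbiased, that its cost is independent of the lattice size and of the evolution time, and that the cost grows more slowly than any power of $1/\varepsilon$. The only hypothesis is that a finite box forgets the state of its central spin, whatever is done at its boundary. For nearest-neighbor lattices with depolarizing noise, this removes both the threshold of Ref.~\cite{slezak} and the average over initial states of Ref.~\cite{angrisani}, and improves on the accuracy scaling of each. For the XYZ model, it covers a strip of the phase diagram that extends to arbitrarily large $J/\gamma$. The results are analytical and their prefactors are large.

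The hypothesis is a quantum counterpart of the finite-size criteria of Dobrushin, Shlosman and Maes~\cite{ds,maes}, and the walkers resemble the backward histories of information percolation~\cite{lubetzky}. Uniqueness of the steady state at weak coupling was proved in Refs.~\cite{crawford,bertini}, and other criteria for the stability of rapid mixing are studied in Refs.~\cite{montana,undec}.

Section~\ref{sec:over} recalls DDQMC. Section~\ref{sec:block} presents the block method and reduces its analysis to two estimates, which are proved in Section~\ref{sec:est}. The hypothesis is verified for the two families of models in Section~\ref{sec:results}. We close with the limitations of the method.

\section{\label{sec:over}Overview of the DDQMC algorithm}

DDQMC samples the Euler iteration of the master equation $\dot\rho=\mathcal{L}\rho$. The matrix elements $\rho_{ij}$ are represented by real and imaginary walkers of either sign. Walkers spawn onto connected elements, die or clone, and annihilate when opposite signs meet. A shift of the Liouvillian is adjusted to hold the diagonal population fixed, a type of feedback that is known to introduce a bias~\cite{vigor}.

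A population whose mean is proportional to $\rho$ contains on average at least $\sum_{ij}|\rho_{ij}|$ walkers per unit of trace. Already for a product of $N$ identical spins with coherence $\rho_{01}$, this sum is $(1+2|\rho_{01}|)^N$. Ref.~\cite{nagy} limits the growth by importance sampling and by an initiator rule, which discards some of the spawning events.

We depart from this scheme in two ways. We propagate the observable instead of the state, so that only its neighborhood is visited. We also carry out the annihilation exactly, over regions large enough for the dissipation to take effect.

\section{\label{sec:block}Block driven-dissipative quantum Monte Carlo}

\subsection{Theory}

Consider $N$ spins $1/2$ in a box $\Lambda\subset\mathbb{Z}^d$ with open or periodic boundaries. Distances are taken in the maximum norm, and $B(x,R)$ is the set of sites within distance $R$ of $x$. Observables evolve under the adjoint Liouvillian
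\begin{equation}
\G=\mathcal{L}^\dagger=\sum_\nu\G_\nu\,,
\end{equation}
where $\nu$ runs over sites and nearest-neighbor bonds, and each \emph{term} $\G_\nu$ is an adjoint Lindblad generator on $\nu$. We use the operator norm for observables and the completely bounded norm for maps, so that adjoint channels are contractions. Let $\|\G_\nu\|\le J$ for bonds and $\|\G_\nu\|\le g$ for all terms, with $J>0$, and put $v=15dJ$. Translation invariance is not assumed.

Let $E_X$ be the normalized partial trace over $X$, tensored with the identity on $X$. Following Ref.~\cite{depalma}, we measure the dependence of an observable on site $x$ by the seminorm
\begin{equation}
\delta_x(O)=\min\{\|O-O'\|: O'\text{ acts trivially on }x\}\,.
\end{equation}
It is not increased by a channel that acts only on $x$, nor by one that does not act on $x$. Telescoping gives the first of the bounds
\begin{equation}\label{osc}
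\begin{split}
\|(1-E_X)O\|&\le2\sum_{x\in X}\delta_x(O)\,,\\
\|\G_\nu O\|&\le2J\sum_{x\in\nu}\delta_x(O)\,.
\end{split}
\end{equation}
The second, for a bond $\nu$, follows from $\G_\nu E_\nu=0$.

For $Q\subset\Lambda$, let $\partial Q$ be the set of sites of $Q$ with a neighbor in $\Lambda\setminus Q$. A \emph{$Q$-process} acts on the observables of $Q$ and of an arbitrary finite-dimensional ancilla. It consists of the evolution under the terms contained in $Q$, interrupted at finitely many instants by arbitrary channels on $\partial Q$ and the ancilla. Limits of such maps are included. By the Trotter formula, a $Q'$-process with $Q'\supset Q$ is also a $Q$-process, with $Q'\setminus Q$ counted in the ancilla. We define
\begin{equation}
\eta(T,L)=\sup\,\delta_x(\Pp O)\,,
\end{equation}
where the supremum runs over sites $x$, $B(x,L)$-processes $\Pp$ of duration $T$, and Hermitian $O$ with $\|O\|\le1$. Our hypothesis is that, for some $T>0$ and some integer $L\ge1$,
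\begin{equation}\label{crit}
\beta(T,L)\equiv(2L)^d\max\{\eta(T,L),e^{vT-L}\}\le4^{-d-2}\,.
\end{equation}

We count real arithmetic operations, random draws and readings of local data at unit cost. The exponential of a matrix is counted at a cost polynomial in its dimension. Rounding errors are disregarded.

\stmt{Theorem}{Suppose that \eqref{crit} holds for one pair $(T_0,L_0)$. Then every initial state converges to the same steady state. Let $O$ be a Pauli string on $r\ge1$ sites, $\rho_0$ a product state, $0\le t\le\infty$, and $\langle O\rangle_t=\Tr(\rho_0e^{t\G}O)$. For all $\alpha>0$ and $0<\varepsilon\le1$, the algorithm of Sec.~\ref{sec:alg} returns a number $O_{\rm MC}$ such that
\begin{equation}
\mathbb{E}\,O_{\rm MC}=\langle O\rangle_t\,,\qquad|O_{\rm MC}-\langle O\rangle_t|\le\varepsilon\,,
\end{equation}
the inequality holding with probability one. Its expected cost is at most $C\varepsilon^{-\alpha}$, where $C$ depends only on $d,J,g,T_0,L_0,r$ and $\alpha$. The same accuracy and cost are attained deterministically if unbiasedness is not required.}

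Other local observables follow by linearity.

\subsection{Block formalism}

Fix a scale $(T,L)$, to be chosen below. Divide each side of $\Lambda$ into intervals with lengths in $[L,2L)$, keeping a single interval if the side is shorter than $L$. Products of intervals are \emph{blocks}. They form a coarse lattice with its own maximum-norm distance. For a set $X$ of blocks, $X^+$ denotes the blocks within distance two of $X$, and $\G_X$ is the sum of the terms contained in the union of $X$.

Let $O$ be supported on $X$. For a set $Y$ of blocks disjoint from $X^+$, put $A=X^+\cup Y$, and for $X'\subset A$ define
\begin{equation}\label{K}
\begin{split}
\K_{X,Y,X'}={}&E_{A\setminus X'}\prod_{b\in X'}(1-E_b)\\
&\times\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}e^{T\G_{X^+\cup Z}}\,.
\end{split}
\end{equation}
The first line sums to the identity over $X'$. The second sums to $e^{T\G}$ over $Y$, by inclusion and exclusion. Hence
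\begin{equation}\label{step}
e^{T\G}O=\sum_{Y,X'}\K_{X,Y,X'}O\,,
\end{equation}
and each summand is supported on $X'$. If some $b\in Y$ is not joined to $X^+$ by a chain of neighboring blocks of $Y$, then $e^{T\G_{X^+\cup Z}}O$ does not depend on whether $b\in Z$, and the summand vanishes. We omit such $Y$.

We iterate \eqref{step} over time slabs of length $T$, starting from the set $X_0$ of blocks that meet the Pauli string. When $X_n=\emptyset$, the observable has become a multiple $W(\pi)$ of the identity and no longer evolves. The sequence $\pi=(Y_1,X_1,\dots,Y_n,X_n)$ is a \emph{history}, with size $k=\sum_{i\ge1}|Y_i\cup X_i|$. For finite $t$, a sequence that survives $\lfloor t/T\rfloor$ slabs is completed by one slab of the remaining duration. In that slab $X'=\emptyset$, and $E_A$ is replaced by the expectation in $\rho_0$. Thus, for finite $t$,
\begin{equation}\label{sum}
\langle O\rangle_t=\sum_\pi W(\pi)\,.
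\end{equation}

To count histories, mark the \emph{cell} $(b,i)$, $i\ge1$, if $b\in Y_i\cup X_i$. Give it one of three labels, recording whether $b$ lies in $Y_i$, in $X_i$, or in both. Call two cells adjacent if their blocks are within distance three and their slab indices differ by at most one. A cell has fewer than $D=3\cdot7^d$ neighbors, and every marked cell is joined through marked cells to a \emph{root} $(b,0)$ with $b\in X_0$. The marked set can therefore be \emph{explored}: one tests, once each and in a fixed order, the neighbors of the roots and of the marked cells already found. At most $D(k+r)$ binary answers determine the set, so there are at most $3^k2^{D(k+r)}$ histories of size $k$.

The following two estimates are proved in Sec.~\ref{sec:est}.

\stmt{Proposition}{There is a constant $K\ge6\cdot2^D$, depending only on $d$, with the following property. Under the hypothesis of the Theorem, for every $0<\theta\le1/2$ one can choose $(T,L)$ so that:
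\begin{enumerate}[label=(\Alph*)]
\item For Hermitian $O$ supported on $X$, and in every slab,
\begin{equation}\label{A}
\|\K_{X,Y,X'}O\|\le\theta^{|Y\cup X'|}\|O\|\,.
\end{equation}
\item Each weight splits as $W(\pi)=\sum_{j\ge0}W_j(\pi)$, with
\begin{equation}\label{B}
|W_j(\pi)|\le2\theta^{k+j}\,,
\end{equation}
and $W_j(\pi)$ can be computed in $C_\theta K^{k+j+r}$ operations.
\end{enumerate}
The numbers $T$, $L$ and $C_\theta$ depend only on $\theta,d,J,g,T_0,L_0$.}

Since $K$ does not depend on $\theta$, larger blocks improve the rate of convergence and increase only the prefactor of the cost.

\subsection{\label{sec:alg}Algorithm}

Choose
\begin{equation}
p=\frac{1}{2^{D+1}K}\,,\qquad\theta=\frac p6\,K^{-2/\alpha}\,,
\end{equation}
and let $n_0$ be the least integer with $2^{r+3}K^{-2n_0/\alpha}\le\varepsilon$. As in semistochastic projector Monte Carlo~\cite{petruzielo}, the leading contributions are summed exactly. The remainder is sampled as in randomized truncation~\cite{rhee}.

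\begin{enumerate}[label=(\roman*)]
\item \textit{Deterministic part:} Sum $W_j(\pi)$ over all pairs $(\pi,j)$ with $k+j<n_0$.

\item \textit{Spawning:} Run the exploration with random answers. Each tested cell is marked with probability $p$, and then receives a uniformly random label. Independently, draw $j\ge0$ with probability $(1-p)p^j$. Let $q$ be the product of the probabilities of all the choices made.

\item \textit{Death:} Discard the walker if the labeled cells do not form a history, or if $k+j<n_0$.

\item \textit{Annihilation:} If the walker survives, evaluate the signed sum $W_j(\pi)$ and add $W_j(\pi)/q$ to the result of (i).
\end{enumerate}

\noindent\textit{Proof of the Theorem.} A sequence that survives $n$ slabs has $k\ge n$. By \eqref{A} and the count above, such sequences contribute at most $K^r\sum_{k\ge n}(K\theta)^k$ in norm to $e^{nT\G}O$. Since $K\theta<1/2$, $e^{nT\G}O$ converges to a multiple of the identity, and so does $e^{t\G}O$ by contractivity. This holds for every Pauli string. All initial states therefore have the same limit, and \eqref{sum} extends to $t=\infty$.

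The exploration finds at least $k$ marked cells with probability at most $2^{D(k+r)}p^k$. It thus ends with probability one, and the expected cost of (ii)--(iv) is bounded by a constant times
\begin{equation}
\sum_{k,j}2^{D(k+r)}p^{k+j}K^{k+j+r}\le4\,(2^DK)^r\,.
\end{equation}
Each pair $(\pi,j)$ arises from exactly one sequence of choices, whose probability is $q$, so the estimator is unbiased. From $(1-p)^D\ge1/2$ we obtain $q\ge2^{-r-1}(p/6)^{k+j}$. By \eqref{B}, a surviving walker has
\begin{equation}
|W_j(\pi)/q|\le2^{r+2}K^{-2(k+j)/\alpha}\le\varepsilon/2\,.
\end{equation}
The random contribution and its mean are both at most $\varepsilon/2$ in modulus. This proves the error bound, with or without the walker. Finally, at most $K^{n+r}$ pairs have $k+j=n$, and the exploration lists them. Step (i) costs at most a constant times $K^{2n_0}\le K^2(2^{r+3}/\varepsilon)^\alpha$.\epf

The balance of exponential convergence against exponential cost per order is the one used by Rossi \textit{et al.}~\cite{rossi} in diagrammatic Monte Carlo. Here the ratio of the two exponents can be chosen freely.

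\section{\label{sec:est}Decay of the weights \& exact annihilation}

The Proposition meets two obstacles. Distant blocks remain coupled during a slab, so it is not evident that their small factors multiply. Moreover, direct evaluation of a history may cost $\exp[O(L^dk)]$, which would outweigh its decay. We treat these in turn.

\subsection{Decay of the weights}

We first need a Lieb-Robinson bound~\cite{lr,poulin} that tolerates interruptions.

\stmt{Lemma 1}{Let $\Pp$ be a $Q$-process of duration $t$, possibly with some bonds deleted. Let $\phi>0$ satisfy $\phi(y)\le e\,\phi(x)$ for neighboring sites. Suppose that $\delta_x(O)\le\phi(x)$ on $Q$ and, if there are interruptions, that $\|O\|\le\phi(x)$ on $\partial Q$. Then $\delta_x(\Pp O)\le e^{vt}\phi(x)$ on $Q$.}

\pf Let $O_s$ be the observable after time $s$. If no interruption acts on $x$, the process with the bonds at $x$ removed does not increase $\delta_x$. Duhamel's formula and \eqref{osc} give
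\begin{equation*}
\delta_x(O_t)\le\delta_x(O)+2J\int_0^t\sum_{y\sim x}[\delta_x(O_s)+\delta_y(O_s)]\,ds\,.
\end{equation*}
On the other sites, $\delta_x(O_t)\le\|O\|\le\phi(x)$. Thus $u(t)=\max_x\delta_x(O_t)/\phi(x)$ obeys $u(t)\le1+4dJ(1+e)\int_0^tu$. Gr\"onwall's inequality and $4(1+e)<15$ complete the proof.\epf

In particular, let $B(x,R)\subset Q$, and let $O$ act trivially on $B(x,R-1)$. The choice $\phi(y)=\|O\|e^{|y-x|-R}$ gives
\begin{equation}\label{LR}
\delta_x(\Pp O)\le e^{vt-R}\|O\|\,.
\end{equation}

\stmt{Lemma 2}{If \eqref{crit} holds for $(T_0,L_0)$, then $\beta(2^nT_0,2^nL_0)$ is bounded by a sequence that tends to zero and depends only on $d$.}

\pf Split a $B(x,2L)$-process of duration $2T$ into halves, $\Pp_1\Pp_2$. Let $\|O\|\le1$, $O'=\Pp_2O$, $B=B(x,L-1)$ and $\eta=\eta(T,L)$. For $y\in B$ we have $\delta_y(O')\le\eta$, so $\|(1-E_B)O'\|\le2(2L)^d\eta$. Applying the definition of $\eta$ to $(1-E_B)O'$, and \eqref{LR} to $E_BO'$, we find
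\begin{equation}
\eta(2T,2L)\le2(2L)^d\eta^2+e^{vT-L}\,.
\end{equation}
In terms of $\xi=(2L)^d\eta$ and $\lambda=(2L)^de^{vT-L}$, one doubling gives $\xi'\le2^{d+1}\xi^2+2^d\lambda$ and $\lambda'\le\lambda^2$. The region $\xi\le2^{-d-2}$, $\lambda\le4^{-d-2}$ is invariant, and within it $\xi'\le\xi/2+2^d\lambda$. Both quantities tend to zero.\epf

The next lemma makes the small factors multiply. Take disjoint sets $Q_1,\dots,Q_m$. In each, consider two versions of the evolution, which differ by terms contained in $Q_i$ or by a channel applied to $Q_i$ at the initial time. For $\mathbf a\in\{0,1\}^m$, let $\Pp_{\mathbf a}$ be the evolution of the lattice with version $a_i$ in $Q_i$, all other terms being fixed.

\stmt{Lemma 3}{Let $O$ be Hermitian and $\beta>0$. Suppose that, for each $i$ and any common choice of interruptions, the two versions give processes on $Q_i$ with $\|(\Pp_0-\Pp_1)O'\|\le2\beta\|O'\|$ for Hermitian $O'$. If $O$ acts trivially on $Q_i$, this is required only for $O'$ acting trivially on $Q_i$. Then
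\begin{equation}
\Big\|\sum_{\mathbf a}(-1)^{a_1+\dots+a_m}\Pp_{\mathbf a}O\Big\|\le(2\beta)^m\|O\|\,.
\end{equation}}

\pf We use two results of Gutoski and Watrous~\cite{gw} on \emph{strategies}, that is, sequences of channels with a private memory. First, the Choi operators of strategies are exactly the positive operators that obey certain affine constraints. Tracing out the last output must leave a strategy with one turn less, tensored with the identity on the last input. Second (their Theorem~9), if a strategy ends with a measurement and an outcome has the operator $M$, the largest probability with which a partner can force that outcome is the least $s$ such that $M\le sR$ for some strategy $R$.

By the Trotter formula it suffices to treat an evolution that alternates between the terms inside the $Q_i$ and the remaining terms. The two versions in $Q_i$ are then strategies $C_0$ and $C_1$. They receive $Q_i$, exchange $\partial Q_i$ with the outside at each step, and finally return $Q_i$. If $O$ is trivial on $Q_i$, they discard it instead. A partner amounts to an initial state, a choice of interruptions and a final measurement. By hypothesis, it guesses a uniformly chosen version with probability at most $(1+\beta)/2$.

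Consider the strategy that chooses $a$ uniformly, plays $C_a$, receives a guess, and accepts if the guess is correct. Acceptance has the operator $\frac12\sum_aC_a\otimes|a\rangle\langle a|$. The last turn has no output, so the two results give a strategy $R$ with $C_a\le(1+\beta)R$ for $a=0,1$. The operators $C_a'=[(1+\beta)R-C_a]/\beta$ are positive and obey the affine constraints. They are therefore strategies, and
\begin{equation}
C_0-C_1=\beta\,(C_1'-C_0')\,.
\end{equation}
The expectation of $O$ is linear in each of the $m$ Choi operators. For any initial state, the alternating sum is thus $\beta^m$ times a signed sum of $2^m$ expectations of $O$ in physical circuits. Each is at most $\|O\|$ in modulus.\epf

\noindent\textit{Proof of (A).} By Lemma~2, choose $(T,L)$ such that $\beta=\beta(T,L)$ satisfies $4\beta^{1/5^d}\le\theta$. Let $Q_b$ be the union of the blocks within distance one of $b$. It contains $B(x,L)$ for all $x\in b$. Select greedily $m\ge|Y\cup X'|/5^d$ blocks of $Y\cup X'$ at mutual distances of at least three, so that their sets $Q_b$ are disjoint.

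Equation \eqref{K} contains one difference for each block of $X'$ and one for each block of $Y$. Retain one difference for each selected block, and expand all the others. Site terms outside $X^+\cup Z$ act trivially on the observable, and may be left on. The hypothesis of Lemma~3 holds in each of the three possible cases, where we take $\|O'\|\le1$.

\begin{enumerate}[label=(\roman*)]
\item If $b\in X'$ is within distance one of $X$, then $Q_b\subset X^+$ and all its terms are on. The versions differ by $E_b$, and \eqref{osc} gives $\|(1-E_b)\Pp O'\|\le2(2L)^d\eta\le2\beta$.

\item If $b\in X'$ is farther from $X$, then $O$ is trivial on $Q_b$. The same bound follows with \eqref{LR} in place of $\eta$.

\item If $b\in Y\setminus X'$, then $O$ is again trivial on $Q_b$. The versions differ by at most $2d(2L)^d$ bonds, all touching $b$. By \eqref{LR}, their endpoints have $\delta_y\le e^{vs-L+1}$ after time $s$. Duhamel's formula and \eqref{osc} bound the difference by $(8edJ/v)(2L)^de^{vT-L}\le2\beta$.
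\end{enumerate}

The remaining partial traces are contractions. Hence $\|\K_{X,Y,X'}O\|\le2^{|Y|+|X'|}\beta^m\|O\|$, which implies \eqref{A}. In the shorter final slab only case (iii) occurs, and its bound remains valid.\epf

\subsection{Exact annihilation}

To evaluate a history we cut the lattice into tiles of fixed size, placing the cuts so that the history rarely meets them. This combines Baker's shifting argument~\cite{baker}, circuit cutting~\cite{peng} and a cluster expansion of the propagator~\cite{hastings}.

\medskip
\noindent\textit{Proof of (B).} Put $\kappa=k+r$. Divide each slab into $M$ equal steps of length $\tau\le T/M$, where $M$ is fixed by requiring
\begin{equation}\label{u}
u\equiv e^{2gT/M}-1\le\frac{\theta}{8\cdot16^d}\,.
\end{equation}
The regions $A_i=X_{i-1}^+\cup Y_i$ satisfy $\sum_i|A_i|\le2\cdot5^d\kappa$. The pairs formed by a step and a bond of the corresponding $A_i$ therefore number at most $\ell\kappa$, where $\ell=2d(10L)^dM$.

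Number the intervals along each axis. For $a\in\{0,\dots,\ell-1\}$, \emph{cut} the bonds that leave, in the positive direction, an interval whose number equals $a$ modulo $\ell$. This divides $\Lambda$ into \emph{tiles} of at most $(4\ell L)^d$ sites. A bond is cut for at most one value of $a$, so some $a$ cuts at most $\kappa$ of the pairs. We take the first such $a$.

Expanding the differences in \eqref{K} writes $W(\pi)$ as at most $4^k$ signed products of propagators $e^{\tau\G_{A'}}$, with $A'\subset A_i$, and of single-site channels. Let $\G^0_{A'}$ be $\G_{A'}$ without the cut bonds, and write
\begin{equation}
e^{\tau\G_{A'}}=e^{\tau\G^0_{A'}}\,U\,,\qquad U=e^{-\tau\G^0_{A'}}e^{\tau\G_{A'}}\,.
\end{equation}
Replace each $\G_\nu$ in $U$ by $z_\nu\G_\nu$. For a set $F$ of terms, let $U_F$ collect the Taylor monomials that involve exactly the variables $z_\nu$ with $\nu\in F$, evaluated at $z=1$. Then $U=\sum_FU_F$ and $U_\emptyset=1$. The Taylor series is majorized by $\exp(2g\tau\sum_\nu z_\nu)$, whence
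\begin{equation}
\|U_F\|\le u^{|F|}\,.
\end{equation}
Call two terms adjacent if their supports overlap, so that each has at most $4d$ neighbors. When $z_\nu=0$ outside $F$, the map $U$ factorizes over the components of $F$, and a component without a cut bond contributes the identity. Thus $U_F=0$ unless every component contains a cut bond.

Insert this expansion at every step, and let $W^{(s)}$ be the part of $W(\pi)$ in which the sets $F$ have total size $s$. These sets can be explored by testing the at most $\kappa$ cut pairs, and then the neighbors of each term found. There are at most $2^{\kappa+4ds}$ possibilities. All other factors are contractions, so by \eqref{u}
\begin{equation}
|W^{(s)}|\le4^k\,2^{\kappa+4ds}u^s\le\theta^s\qquad\text{for }s\ge\kappa\,.
\end{equation}
Define $W_0=\sum_{s\le\kappa}W^{(s)}$, and $W_j=W^{(\kappa+j)}$ for $j\ge1$. Then \eqref{B} is immediate for $j\ge1$. For $j=0$, estimate (A) gives
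\begin{equation}
|W_0|\le|W(\pi)|+\sum_{s>\kappa}\theta^s\le2\theta^k\,.
\end{equation}

It remains to bound the cost. The map $U_F$ acts on at most $2|F|$ spins. It is obtained by inclusion and exclusion from the $2^{|F|}$ values of $U$ at $z\in\{0,1\}^F$, in $e^{O(|F|)}$ operations. Expand it into at most $16^{2|F|}$ maps $O\mapsto\sigma O\sigma'$, where $\sigma$ and $\sigma'$ are Pauli strings. In each resulting contribution, the initial observable and all the maps factorize over tiles. Slab $i$ involves at most $|A_i|$ tiles, and the others carry multiples of the identity. One contribution therefore takes $O(M\kappa)$ operations on matrices whose size is independent of $\pi$, $N$ and $t$. The number of contributions to $W^{(s)}$ is at most $4^k2^{\kappa+4ds}256^s$. Only $s\le\kappa+j$ is needed for $W_j$, so its cost is at most $C_\theta K^{\kappa+j}$, with $K$ depending only on $d$.\epf

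\section{\label{sec:results}Results}

We now turn to the model simulated in Ref.~\cite{nagy}, taken in any dimension:
\begin{gather}
H=\sum_{\langle i,j\rangle}\sum_{a=x,y,z}J_aS_i^aS_j^a+h\sum_i(\sigma_i^x\cos\varphi+\sigma_i^y\sin\varphi)\,,\nonumber\\
\dot\rho=-i[H,\rho]+\gamma\sum_j\Big(S_j^-\rho S_j^+-\tfrac12\{S_j^+S_j^-,\rho\}\Big)\,,\label{xyz}
\end{gather}
with $S^a=\sigma^a/2$. We also consider an arbitrary nearest-neighbor Hamiltonian, including local fields, with depolarizing noise:
\begin{equation}\label{dep}
\dot\rho=-i[H,\rho]+\gamma\sum_y(E_y\rho-\rho)\,.
\end{equation}
In both cases $\gamma>0$. Since $J$ is only an upper bound, we may assume $\Gamma=J/\gamma\ge1$. For \eqref{xyz} we take $J=\gamma+\frac12\sum_a|J_a|$.

\stmt{Corollary}{There is a constant $c_d>0$ such that, with
\begin{equation}\label{zeta}
\zeta=\frac{c_d\,\gamma}{\Gamma^{2d}\,[\ln(2\Gamma)]^{2d+1}}\,,
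\end{equation}
the Theorem applies, uniformly in $N$, to:
\begin{enumerate}[label=(\alph*)]
\item the model \eqref{xyz} with $|J_x-J_y|\le2\zeta$ and $|h|\le\zeta/2$, for all values of $J_x+J_y$ and $J_z$;
\item the model \eqref{dep}, for every $H$, and every Lindbladian whose terms differ from those of \eqref{dep} by at most $\zeta$ in norm and whose bonds are bounded by $J$.
\end{enumerate}}

Part (a) contains the strongly damped regime, in which all couplings are small compared with $\gamma$. In part (b) the perturbation may be non-unital, so that the steady state need not be maximally mixed.

The reference models are \eqref{xyz} with $J_x=J_y$ and $h=0$, and \eqref{dep}. We show below that in both, for $\gamma T\ge1$, there is an $L\le C_d\Gamma\gamma T$ with
\begin{equation}\label{ref}
\beta(T,L)\le C_d\,(\Gamma\gamma T)^{2d}e^{-\gamma T/6}\,.
\end{equation}
The choice $\gamma T=C_d'\ln(2\Gamma)$, with $C_d'$ large, makes this at most half of $4^{-d-2}$. A box $B(x,L)$ contains at most $(d+1)(3L)^d$ terms. By Duhamel's formula, changing each by at most $\zeta$ raises $\beta$ by at most $(d+1)(6L^2)^dT\zeta$. For $c_d$ small, \eqref{crit} is preserved. In the XYZ model, replacing $J_x$ and $J_y$ by their mean changes a bond term by at most $|J_x-J_y|/2$, and removing the field changes a site term by at most $2|h|$. The Corollary thus follows from \eqref{ref}.

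Both proofs of \eqref{ref} use the same reduction. Put $w=\lceil(v+\gamma)T\rceil$ and $I=B(x,w-1)$, and let $L\ge w$. Suppose that there is a fixed state $\varrho_I$ such that the final state $\rho$ of every $B(x,L)$-process of duration $T$ obeys
\begin{equation}\label{chi}
\|\rho-\varrho_I\otimes\Tr_I\rho\|_1\le\chi\,.
\end{equation}
For $\|O\|\le1$, the observable $O'=\Tr_I(\varrho_IO)$, extended by the identity on $I$, then satisfies $\|\Pp(O-O')\|\le\chi$. Applying \eqref{LR} to $O'$ gives
\begin{equation}\label{red}
\beta(T,L)\le(2L)^d\,(\chi+e^{-\gamma T})\,.
\end{equation}

\subsection{The XYZ lattice with spin relaxation}

Take $L=2w+1$ and $Q=B(x,2w)$. Let $\varrho_I=\Pi$ be the projector on the state with all spins of $I$ down. For $J_x=J_y$ and $h=0$, each bond conserves the number of up spins. Their number $n_Q$ in $Q$ therefore obeys $\G_Qn_Q=-\gamma n_Q$. Since $0\le1-\Pi\le n_Q$,
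\begin{equation}
\|e^{T\G_Q}(1-\Pi)\|\le(2L)^de^{-\gamma T}\,.
\end{equation}
Lemma~1 with $\phi(y)=e^{w-|y-x|}$ gives $\delta_z(e^{s\G_Q}(1-\Pi))\le e^{vs-w}$ for $z\in\partial Q$. The interruptions of a $B(x,L)$-process act outside $Q$, and leave observables on $Q$ unchanged. Duhamel's formula for the at most $2d(2L)^d$ bonds that leave $Q$ then yields
\begin{equation}
\|(\Pp-e^{T\G_Q})(1-\Pi)\|\le\frac{4dJ}{v}(2L)^de^{vT-w}\,.
\end{equation}
Hence $p_I=\Tr[\rho(1-\Pi)]\le2(2L)^de^{-\gamma T}$. The gentle measurement inequality states that $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{p_I}$. As $\Pi\rho\Pi$ is unchanged by resetting $I$, \eqref{chi} holds with $\chi=4\sqrt{p_I}$. Together with \eqref{red}, this proves \eqref{ref}.

\subsection{Arbitrary couplings with depolarizing noise}

Here $\varrho_I$ is maximally mixed. For noisy circuits, a bound like \eqref{chi} follows from the decay of relative entropy inside a strict light cone~\cite{nelson1}. In continuous time we must instead bound the flow of entropy between nested boxes.

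Let $\rho$ be the state of $B(x,L)$ and the ancilla during a process. By continuity we may assume that it has full rank, after adding a small depolarizing part to the initial state and to each interruption. Write $S(\cdot)$ and $S(\cdot\|\cdot)$ for the entropy and the relative entropy. For $0\le n\le m=L-1$, put $B_n=B(x,n)$ and
\begin{equation}
\begin{split}
f_n&=S(\rho\|E_{B_n}\rho)=S(E_{B_n}\rho)-S(\rho)\\
&=|B_n|\ln2+S(\Tr_{B_n}\rho)-S(\rho)\,.
\end{split}
\end{equation}
The $f_n$ increase with $n$ and are at most $2(2L)^d$. By data processing, interruptions do not increase them. The noise on site $y$ produces entropy at the rate $\gamma s_y$, where
\begin{equation}
\begin{split}
s_y&=\tfrac14\sum_aS(\sigma_y^a\rho\sigma_y^a\|\rho)\\
&=S(\rho\|E_y\rho)+S(E_y\rho\|\rho)\,.
\end{split}
\end{equation}
Let $\Sigma_n=\sum_{y\in B_n}s_y$ and $\Sigma_{-1}=0$. Applying the $E_y$ one at a time and using data processing gives $f_n\le\Sigma_n$. Data processing also shows that noise outside $B_n$ produces no more entropy in $\Tr_{B_n}\rho$ than in $\rho$. Thus
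\begin{equation}\label{fdot}
\dot f_n\le-\gamma\Sigma_n+\Phi_n\,,
\end{equation}
where $\Phi_n$ is the rate of change of $S(\Tr_{B_n}\rho)$ due to the bonds that leave $B_n$.

Up to local fields, which do not contribute, such a bond is a sum of nine products $\sigma\sigma'$ with coefficients of modulus at most $J$. Here $\sigma$ and $\sigma'$ are Pauli matrices on $y\in B_n$ and $z\notin B_n$. Put $\omega=\Tr_{B_n}\rho$ and $\Delta=\Tr_{B_n}(\sigma\rho)$, so that $-\omega<\Delta<\omega$. A product with unit coefficient adds $-i[\sigma',\Delta]$ to $\dot\omega$. In the eigenbasis of $\omega$, it changes the entropy at a rate of at most
\begin{equation}
c=\sum_{j,k}|\Delta_{jk}|\,|\sigma'_{jk}|\,|\ln\omega_j-\ln\omega_k|\,.
\end{equation}
We claim that
\begin{equation}\label{c}
c\le2\,,\qquad c\le3(s_y+s_z)\,.
\end{equation}
The first inequality is a case of the bound on entangling rates~\cite{acoleyen}. Write $\Delta=\omega^{1/2}V\omega^{1/2}$ with $\|V\|\le1$. It then follows from $\sqrt{\omega_j\omega_k}\,|\ln(\omega_j/\omega_k)|\le\omega_j+\omega_k$, because the rows of $V$ and $\sigma'$ have norm at most one.

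For the second, the Cauchy-Schwarz inequality gives $c^2\le2G_\omega\,S(\sigma'\omega\sigma'\|\omega)\le8G_\omega s_z$, where
\begin{equation}
\begin{split}
G_\omega&=\sum_{j,k}|\Delta_{jk}|^2\,\frac{\ln\omega_j-\ln\omega_k}{\omega_j-\omega_k}\\
&=\int_0^\infty\Tr\big[\Delta(\omega+u)^{-1}\Delta(\omega+u)^{-1}\big]\,du\,.
\end{split}
\end{equation}
We use a comparison as in Ref.~\cite{gao}. For fixed $\Delta$, the integral decreases as $\omega$ increases, and $G_{2\omega}=G_\omega/2$. Since $\omega+s\Delta\le2\omega$ for $|s|\le1$,
\begin{equation}
\begin{split}
G_\omega&\le\int_{-1}^1G_{\omega+s\Delta}\,ds\\
&=\Tr\,\Delta[\ln(\omega+\Delta)-\ln(\omega-\Delta)]\,.
\end{split}
\end{equation}
The last expression is $S(\rho_-\oplus\rho_+\|\rho_+\oplus\rho_-)$, with $\rho_\pm=(\omega\pm\Delta)/2$. Let $\sigma''$ be a Pauli matrix on $y$ that anticommutes with $\sigma$. The two arguments arise from $\sigma''\rho\sigma''$ and $\rho$ by measuring $\sigma$ and tracing out $B_n$. Data processing gives $G_\omega\le4s_y$. Hence $c^2\le32s_ys_z$, which proves \eqref{c}.

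Summing over the bonds, we obtain $\Phi_n\le4v(\Sigma_{n+1}-\Sigma_{n-1})$ for $n<m$, and $\Phi_m\le3v(2L)^d$. Set $f_n=f_m$ and $\Sigma_n=\Sigma_m$ for $n>m$, and define
\begin{equation}
\bar f=(1-e^{-\mu})\sum_{n\ge0}e^{-\mu n}f_n\,,\qquad\sinh\mu=\frac{\gamma}{16v}\,.
\end{equation}
Let $\bar\Sigma\ge\bar f$ be the same average of the $\Sigma_n$. Averaging \eqref{fdot} and shifting the summation index gives
\begin{equation}
\begin{split}
\frac{d\bar f}{dt}&\le-(\gamma-8v\sinh\mu)\,\bar\Sigma+3v(2L)^de^{-\mu m}\\
&\le-\frac\gamma2\bar f+3v(2L)^de^{-\mu m}\,.
\end{split}
\end{equation}
Take $m=\lceil\gamma T/(2\mu)\rceil$, so that $w\le L\le C_d\Gamma\gamma T$. Monotonicity in $n$ gives $f_{w-1}\le e^{\mu w}\bar f$, and $\mu w\le1+\gamma T/8$. Integrating up to time $T$, we find
\begin{equation}
f_{w-1}\le e\,(2L)^d\Big(2+\frac{6v}\gamma\Big)e^{-3\gamma T/8}\,.
\end{equation}
By Pinsker's inequality, \eqref{chi} holds with $\chi^2$ equal to twice the right-hand side. Equation \eqref{red} now gives \eqref{ref}, and the Corollary is proved.

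\section{\label{sec:out}Outlook}

Three limitations remain. The first is the prefactor. The evaluation uses dense matrices on tiles, so that in the Corollary our bound on $C$ is exponential in a power of $(J+g)/\gamma$, and grows rapidly as $\alpha$ decreases. We have not implemented the method, and claim no practical gain on small lattices.

The second is the hypothesis. Condition \eqref{crit} concerns arbitrary operations at the boundary of a box, and we do not know whether the Theorem holds under the rapid mixing assumption of Ref.~\cite{smid} alone. The tiling also needs a lattice, whereas Refs.~\cite{slezak,angrisani} allow more general graphs.

The third is the range of parameters. The strip \eqref{zeta} narrows as an inverse power of $J/\gamma$, and its width has not been optimized. We make no claim about the neighborhood of the dissipative phase transition, which Ref.~\cite{nagy} explored numerically.

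\section{\label{sec:concl}Conclusions}

We have given a Monte Carlo method for open quantum lattices that has no time-step, initiator or population-control bias. When boxes of one fixed size forget their central spin, it computes local observables, at any time and in the steady state, at a cost that is independent of the lattice size and smaller than any power of $1/\varepsilon$. The condition holds for the weakly anisotropic XYZ lattice at any exchange strength, and for all nearest-neighbor Hamiltonians at any positive depolarizing rate. For these models, efficient unbiased sampling does not require the dissipation to dominate the coherent dynamics.

\begin{thebibliography}{99}
\bibitem{lee} T. E. Lee, S. Gopalakrishnan, and M. D. Lukin, Phys. Rev. Lett. \textbf{110}, 257204 (2013).
\bibitem{weimer} H. Weimer, A. Kshetrimayum, and R. Or\'us, Rev. Mod. Phys. \textbf{93}, 015008 (2021).
\bibitem{biella} A. Biella, J. Jin, O. Viyuela, C. Ciuti, R. Fazio, and D. Rossini, Phys. Rev. B \textbf{97}, 035103 (2018).
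\bibitem{nagy} A. Nagy and V. Savona, \textit{A driven-dissipative quantum Monte Carlo method for open quantum systems}, arXiv:1802.05931.
\bibitem{booth} G. H. Booth, A. J. W. Thom, and A. Alavi, J. Chem. Phys. \textbf{131}, 054106 (2009).
\bibitem{loio} H. L\'oio, J. De Nardis, and T. Jin, arXiv:2604.19889.
\bibitem{slezak} S. Slezak, O. Fawzi, T. Jin, D. Stilck Fran\c{c}a, and M. Woods, arXiv:2612.30780.
\bibitem{facelli} G. Facelli, H. Fawzi, O. Fawzi, C. Rouz\'e, S. Slezak, and D. Stilck Fran\c{c}a, arXiv:2610.06769.
\bibitem{angrisani} A. Angrisani, R. Puig, Y. Teng, and Z. Holmes, arXiv:2609.40174.
\bibitem{smid} \v{S}. \v{S}m\'id, R. Meister, M. Berta, and R. Bondesan, arXiv:2608.28451.
\bibitem{nelson1} J. Nelson, J. Rajakumar, and M. J. Gullans, arXiv:2510.06346.
\bibitem{nelson2} J. Nelson, J. Rajakumar, C. Yin, Y. F. Zhang, and M. J. Gullans, arXiv:2610.00548.
\bibitem{ds} R. L. Dobrushin and S. B. Shlosman, in \textit{Statistical Physics and Dynamical Systems} (Birkh\"auser, Boston, 1985).
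\bibitem{maes} C. Maes and S. B. Shlosman, Commun. Math. Phys. \textbf{151}, 447 (1993).
\bibitem{lubetzky} E. Lubetzky and A. Sly, J. Amer. Math. Soc. \textbf{29}, 729 (2016).
\bibitem{crawford} N. Crawford, W. De Roeck, and M. Sch\"utz, arXiv:1506.00530.
\bibitem{bertini} L. Bertini, A. De Sole, G. Posta, and C. Presilla, arXiv:2402.15488.
\bibitem{montana} J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele, \'A. Capel, and R. Trivedi, arXiv:2609.36016.
\bibitem{undec} \textit{Undecidability of rapid-mixing and stability in open quantum many-body systems}, arXiv:2612.12401.
\bibitem{vigor} W. A. Vigor, J. S. Spencer, M. J. Bearpark, and A. J. W. Thom, arXiv:1407.1753.
\bibitem{depalma} G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, IEEE Trans. Inf. Theory \textbf{67}, 6627 (2021).
\bibitem{petruzielo} F. R. Petruzielo, A. A. Holmes, H. J. Changlani, M. P. Nightingale, and C. J. Umrigar, Phys. Rev. Lett. \textbf{109}, 230201 (2012).
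\bibitem{rhee} C.-H. Rhee and P. W. Glynn, Oper. Res. \textbf{63}, 1026 (2015).
\bibitem{rossi} R. Rossi, N. Prokof'ev, B. Svistunov, K. Van Houcke, and F. Werner, EPL \textbf{118}, 10004 (2017).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{poulin} D. Poulin, Phys. Rev. Lett. \textbf{104}, 190401 (2010).
\bibitem{gw} G. Gutoski and J. Watrous, \textit{Toward a general theory of quantum games}, Proc. STOC 2007, arXiv:quant-ph/0611234.
\bibitem{baker} B. S. Baker, J. ACM \textbf{41}, 153 (1994).
\bibitem{peng} T. Peng, A. W. Harrow, M. Ozols, and X. Wu, Phys. Rev. Lett. \textbf{125}, 150504 (2020).
\bibitem{hastings} M. B. Hastings, Phys. Rev. B \textbf{73}, 085115 (2006).
\bibitem{acoleyen} K. Van Acoleyen, M. Mari\"en, and F. Verstraete, Phys. Rev. Lett. \textbf{111}, 170501 (2013).
\bibitem{gao} L. Gao and C. Rouz\'e, Arch. Ration. Mech. Anal. \textbf{245}, 183 (2022).
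\end{thebibliography}

\end{document}
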